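\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\amp}{\operatorname{amp}}
\newcommand{\cmd}{\operatorname{cmd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\LL}{\mathbf{L}\Lambda}
\newcommand{\Df}{\mathsf{D}^{\mathrm{f}}}
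\newcommand{\Dart}{\mathsf{D}^{\mathrm{art}}}
\newcommand{\Dm}{\mathsf{D}^{\fm}}

\title[A short proof of the amplitude inequalities]{A short proof of the
amplitude inequalities for local (co)homology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Christensen, Ferraro, and Holm have sharpened Foxby's Intersection
  Theorem and extended Iversen's Amplitude Inequality to derived
  complete complexes. We give a short proof of their inequalities in
  full generality. One of them is obtained by locating a single nonzero
  Bass number, and the others follow from it by Matlis duality.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Over a commutative noetherian local ring $(R,\fm,k)$, Iversen's
Amplitude Inequality \cite{Iv} asserts that
\begin{equation*}
  \amp(N \Lt_R M) \ge \amp N
\end{equation*}
whenever $M$ is a nonacyclic perfect complex and $N$ has finitely
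generated homology; Foxby and Iyengar \cite{FI} showed that $N$ may be
unbounded. It is a close relative of the Intersection Theorem of
Peskine and Szpiro \cite{PS} and Roberts \cite{Ro}, which Foxby
\cite{Fo} extended to complexes of finite flat dimension whose homology
need not be finitely generated.

Christensen, Ferraro, and Holm \cite{CFH} recently found that, once
derived completion $\LL$ or derived torsion $\RG$ is applied, it is
enough to impose conditions on $\RHom_R(k,M)$ or $k \Lt_R M$. Under
suitable boundedness assumptions, and for $K$ and $N$ with degreewise
finitely generated homology, they prove
\begin{align*}
  \amp \LL \RHom_R(K,M) &\ge \cmd K\,,\\
  \amp \LL (N \Lt_R M) &\ge \amp N\,,\\
  \amp \RG (N \Lt_R M) &\ge \cmd N\,,
\end{align*}
along with matching upper bounds and three further variants. The second
inequality contains Iversen's, and the third strengthens Foxby's
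theorem. Ferraro and Nason \cite{FN} have since carried the first two
over to DG rings, building on the ring case.

The proofs in \cite{CFH} rest on the finiteness of the injective or flat
dimension of $\LL M$ and $\RG M$, and on the depth and width formulas
that then apply. The first inequality is established in four stages: for
$K=R$, for cyclic modules, for finitely generated modules, and for
complexes. The second is deduced by way of a dualizing complex, and the
third from Foxby's theorem.

Here the first inequality is proved in one step, see
Theorem~\ref{thm:main}. We choose a prime $\fp$ that accounts for
$\dim K$ and map a big Cohen--Macaulay $R/\fp$-module into the minimal
injective resolution of $\LL M$. This exhibits a nonzero Bass number at
a prime $\fq \supseteq \fp$, and localization at $\fq$ ends the proof.
The other two inequalities, Theorems~\ref{thm:tensor} and
\ref{thm:torsion}, follow by Matlis duality, as do the three variants.
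No homological dimensions or dualizing complexes appear, and Foxby's
theorem becomes a consequence. The one deep input is the existence of
big Cohen--Macaulay modules, which \cite{CFH} also uses.

Several of the ideas have a history. Testing $\LL M$ against a big
Cohen--Macaulay module is taken from \cite[Proposition~2.1]{CFH}, and
the method goes back to Hochster \cite{Ho} and Foxby \cite{Fo}.
Computing depth at a well-chosen associated prime is a familiar device
in this subject; see Iyengar \cite{Iy} and, for example,
\cite{IMSW,SWW}. The deductions of Theorems~\ref{thm:tensor} and
\ref{thm:artinian} are variations on duality arguments in \cite{CFH}.
\begin{equation*}
  \ast \ \ \ast \ \ \ast
\end{equation*}

\noindent
Complexes are graded homologically, and $\sup$, $\inf$,
$\amp = \sup - \inf$, and boundedness refer to homology unless we speak
of the modules in a complex. Unadorned $\Hom$ and $\otimes$ are taken
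over $R$. We write $\Df(R)$ and $\Dart(R)$ for the complexes with
degreewise finitely generated, respectively artinian, homology. The
injective hull of $k$ is $E$, and $(-)^\vee = \Hom(-,E)$. This functor
interchanges $\sup$ and $-\inf$, so it preserves amplitude. The
inequalities to be proved are trivial when the complex called $K$, $N$,
or $X$ is acyclic, and in the proofs we assume that it is not.

The isomorphisms in the next paragraph come from work of Greenlees and
May \cite{GM} and of Alonso, Jerem\'ias, and Lipman \cite{AJL}; a
textbook account is \cite[Chapter~13]{DCM}.

\begin{ipg}
  \label{GM}
  Let $\Gamma$ and $\Lambda$ denote $\fm$-torsion and $\fm$-adic
  completion. The derived functors $\RG$ and $\LL$ are computed on
  semi-injective and semi-free resolutions, respectively, and they
  commute with restriction of scalars along $R \to \Rhat$ and
  $R \to R/\fp$. A complex $C$ with torsion homology satisfies
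  $\RG C \simeq C$. It is thus represented by a complex of torsion
  modules, which is also an $\Rhat$-complex. For all complexes $C$ and
  $M$ one has
  \begin{gather}
    \label{eq:GM}
    \RHom(\RG C,M) \simeq \LL\RHom(C,M) \simeq \RHom(C,\LL M)\,,\\
    \label{eq:GL}
    \RG\,\LL C \simeq \RG C \qquad\text{and}\qquad
    k \Lt \LL C \simeq k \Lt C\,.
  \end{gather}
  Two special cases of \eqref{eq:GM} are
  \begin{equation}
    \label{eq:dual}
    (\RG C)^\vee \simeq \LL(C^\vee) \qquad\text{and}\qquad
    \RHom(k,\LL M) \simeq \RHom(k,M)\,.
  \end{equation}
\end{ipg}

Depth and dimension of complexes were developed in \cite{Fo,FI}. For the
facts below see also \cite[Sections 16.2 and 18.3]{DCM}.

\begin{ipg}
  For every complex $C$ one has
  \begin{equation}
    \label{eq:depth}
    -\depth C = \sup \RG C = \sup\RHom(k,C) \le \sup C\,.
  \end{equation}
  The complex $\RHom(k,C)$ is nonacyclic if and only if $k \Lt C$ is,
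  and $\Dm(R)$ denotes the class of such $C$. One sets
  $\dim C = \sup_n(\dim \HH_n(C) - n)$ and
  $\cmd C = \dim C - \depth C$. For $K \in \Df(R)$ the complex $\RG K$
  belongs to $\Dart(R)$, and
  \begin{equation}
    \label{eq:fg}
    \inf(k \Lt K) = \inf K\,,\qquad -\inf \RG K = \dim K\,,\qquad
    \amp \RG K = \cmd K\,.
  \end{equation}
\end{ipg}

Minimal injective resolutions of modules were analyzed by Bass
\cite{Ba}. For complexes we refer to Krause \cite[Appendix~B]{Kr}.

\begin{ipg}
  \label{minimal}
  A complex $I$ of injective modules is \emph{minimal} if the cycles
  form an essential submodule of each $I_i$. The differential then
  vanishes on socles. Every complex of injective modules is the direct
  sum of a minimal complex and a contractible one. Hence every complex
  $M$ has a minimal semi-injective resolution $I$, with $I_i=0$ for
  $i>\sup M$, and the socle of $I_i$ is $\HH_i(\RHom(k,M))$.

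  If $M$ is bounded above, then $I_\fq$ is a minimal semi-injective
  resolution of $M_\fq$ for each prime $\fq$. With $k(\fq)$ the residue
  field of $R_\fq$ one therefore has
  \begin{equation}
    \label{eq:Bass}
    \fq \in \operatorname{Ass} I_i \iff
    \HH_i(\RHom_{R_\fq}(k(\fq),M_\fq)) \ne 0\,.
  \end{equation}
\end{ipg}

The last ingredient is due to Hochster \cite{Ho} for rings that contain
a field and to Andr\'e \cite{An} in general; see also
\cite[18.4.9]{DCM}.

\begin{ipg}
  \label{big}
  Every commutative noetherian local ring $S$ has a module $B$, not
  necessarily finitely generated, with $\depth_S B = \dim S$.
\end{ipg}

\section{Socles and depth}

\noindent
We need two elementary estimates. The equality in the first one is a
form of \cite[Proposition~1.6]{CFH}; here it is read off from a minimal
resolution.

\begin{lem}
  \label{lem:socle}
  Let $M$ be a complex such that $a = \inf\RHom(k,M)$ is an integer, and
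  set $b = \sup\RHom(k,M)$. If $C$ is a complex whose depth is an
  integer, then
  \begin{equation*}
    \inf\RHom(C,\LL M) = a + \depth C \quad\text{and}\quad
    \sup\RHom(C,\LL M) \le b - \inf\RG C\,.
  \end{equation*}
\end{lem}

\begin{proof}
  Set $t = -\depth C$. By soft truncation, $\RG C$ is represented by a
  complex $X$ of torsion modules concentrated in degrees between
  $\inf \RG C$ and $t$. Let $I$ be a minimal semi-injective resolution
  of $M$ and set $J = \Gamma I$. A nonzero torsion module has nonzero
  socle, so by \ref{minimal} the complex $J$ of injective modules is
  concentrated in degrees between $a$ and $b$, and $J_a$ contains a copy
  of $k$. By \eqref{eq:GM} one has
  \begin{equation*}
    \RHom(C,\LL M) \simeq \Hom(X,I) = \Hom(X,J)\,,
  \end{equation*}
  and this complex is concentrated in degrees between $a-t$ and
  $b - \inf\RG C$.

  It remains to find homology in degree $a-t$, where every element of
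  $\Hom(X_t,J_a)$ is a cycle. As $\HH_t(X)$ is nonzero, there is a cycle
  $x \ne 0$ in the socle of $X_t$. By injectivity of $J_a$ there is a
  map $\varphi\colon X_t \to J_a$ with $\varphi(x) \ne 0$. A boundary
  has the form $\partial\alpha \pm \beta\partial$ with
  $\alpha\colon X_t \to J_{a+1}$ and $\beta\colon X_{t-1} \to J_a$. It
  vanishes on $x$, because $\alpha(x)$ lies in the socle and $x$ is a
  cycle. Thus $\varphi$ is not a boundary.
\end{proof}

The second estimate is well known.

\begin{lem}
  \label{lem:depth}
  For $M \in \Dm(R)$ and nonacyclic $K \in \Df(R)$ one has
  \begin{equation*}
    \sup\RHom(K,M) \ge \sup\RG\RHom(K,M) = \sup\RHom(k,M) - \inf K\,.
  \end{equation*}
\end{lem}

\begin{proof}
  Adjunction yields
  \begin{equation*}
    \RHom(k,\RHom(K,M)) \simeq \Hom_k(k \Lt K,\RHom(k,M))\,.
  \end{equation*}
  Since $k$ is a field, the supremum of the right-hand side is
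  $\sup\RHom(k,M) - \inf(k \Lt K)$. Now use \eqref{eq:depth} and
  \eqref{eq:fg}.
\end{proof}

\section{Amplitude of local homology}

\noindent
Everything else in the paper is deduced from the next result, which is
\cite[Theorem~2.3]{CFH}.

\begin{thm}
  \label{thm:main}
  Let $K \in \Df(R)$ be bounded above, and let $M \in \Dm(R)$ be such
  that $\RHom(k,M)$ is bounded below. One has
  \begin{equation*}
    \amp\RHom(k,M) + \cmd K \ge \amp\LL\RHom(K,M) \ge \cmd K\,.
  \end{equation*}
\end{thm}

\begin{proof}
  Let $a$ and $b$ be as in Lemma~\ref{lem:socle}. Set $Z = \LL M$ and
  $Y = \RHom(K,Z)$, so that $Y \simeq \LL\RHom(K,M)$ by \eqref{eq:GM}.
  The depth of $K$ is an integer by \eqref{eq:depth} and \eqref{eq:fg},
  and Lemma~\ref{lem:socle} gives $\inf Y = a + \depth K$ and
  $\sup Y \le b + \dim K$. It remains to prove
  \begin{equation}
    \label{eq:key}
    \sup Y \ge a + \dim K\,.
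  \end{equation}
  By Lemma~\ref{lem:depth} and \eqref{eq:dual} one has
  $\sup Y \ge b - \inf K$, so we may assume that $b$ and $\inf K$ are
  finite. Then $K$ is bounded, and $Z$ is bounded above by
  Lemma~\ref{lem:socle} with $C=R$. Let $I$ be a minimal semi-injective
  resolution of $Z$.

  Choose an integer $n$ and a prime $\fp$ with $\HH_n(K)_\fp \ne 0$ and
  $\dim K = d-n$, where $d = \dim R/\fp$. By \ref{big} there is an
  $R/\fp$-module $B$ of depth $d$. Lemma~\ref{lem:socle} with $C=B$
  shows that $\Hom(B,I)$ has homology in degree $a+d$. In particular,
  there is a nonzero map $B \to I_{a+d}$. Let $\fq$ be an associated
  prime of its image. As $\fq$ is associated to $I_{a+d}$, it follows
  from \eqref{eq:Bass} that
  \begin{equation*}
    \sup\RHom_{R_\fq}(k(\fq),Z_\fq) \ge a+d\,,
  \end{equation*}
  and as $\fq$ contains $\fp$, one has $\inf K_\fq \le n$. The equality
  of suprema below holds because $K \in \Df(R)$ is bounded and $Z$ is
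  bounded above. The inequality after it is Lemma~\ref{lem:depth} over
  $R_\fq$.
  \begin{equation*}
    \sup Y \ge \sup Y_\fq = \sup\RHom_{R_\fq}(K_\fq,Z_\fq)
    \ge (a+d) - n = a + \dim K\,. \qedhere
  \end{equation*}
\end{proof}

The theorem can be restated in terms of the complex $X = \RG K$.

\begin{cor}
  \label{cor:main}
  Let $X \in \Dart(R)$ be bounded above, and let $M \in \Dm(R)$ be such
  that $\RHom(k,M)$ is bounded below. One has
  \begin{equation*}
    \amp\RHom(k,M) + \amp X \ge \amp\RHom(X,M) \ge \amp X\,.
  \end{equation*}
\end{cor}

\begin{proof}
  Both $X$ and $k$ are $\Rhat$-complexes, see \ref{GM}, and for every
  such complex $C$ one has
  $\RHom(C,M) \simeq \RHom_{\Rhat}(C,\RHom(\Rhat,M))$. We may therefore
  assume that $R$ is complete. By Matlis duality, $X^\vee$ belongs to
  $\Df(R)$ and $X \simeq X^{\vee\vee}$. Set $K = \LL X$; by
  \eqref{eq:dual} it is the Matlis dual of the complex
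  $\RG(X^\vee) \in \Dart(R)$. Thus $K$ belongs to $\Df(R)$, and
  \eqref{eq:fg} gives $\sup K = \dim X^\vee \le \dim R + \sup X$. By
  \eqref{eq:GL} one has $\RG K \simeq X$. Hence $\cmd K = \amp X$ and
  $\LL\RHom(K,M) \simeq \RHom(X,M)$, and Theorem~\ref{thm:main} applies.
\end{proof}

The extension of Iversen's inequality, \cite[Theorem~2.8]{CFH}, is the
case $X = N^\vee$.

\begin{thm}
  \label{thm:tensor}
  Let $N \in \Df(R)$, and let $M \in \Dm(R)$ be such that $k \Lt M$ is
  bounded. One has
  \begin{equation*}
    \amp(k \Lt M) + \amp N \ge \amp\LL(N \Lt M) \ge \amp N\,.
  \end{equation*}
\end{thm}

\begin{proof}
  By \eqref{eq:GL} one has
  $k \Lt \LL(N \Lt M) \simeq (k \Lt N) \otimes_k (k \Lt M)$. If $N$ is
  unbounded below, then by \eqref{eq:fg} so is this complex, and hence
  so is $\LL(N \Lt M)$; all three terms are then infinite. Thus we may
  represent $N$ by a complex $L$ of finitely generated free modules with
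  $L_i = 0$ for $i \ll 0$. Let $P$ be a semi-free resolution of $M$.

  For a free module $G$ there are natural isomorphisms
  $\Hom((R/\fm^t)^\vee,E \otimes G) \cong G/\fm^tG$. Taking $t=1$, and
  passing to the limit over $t$, one gets the classical isomorphisms
  \begin{equation*}
    \Hom(k,E \otimes G) \cong k \otimes G \qquad\text{and}\qquad
    \Hom(E,E \otimes G) \cong \Lambda G\,.
  \end{equation*}
  By \ref{minimal} the complex $E \otimes P$ is homotopy equivalent to a
  minimal complex $J$ of injective torsion modules. The socle
  $\Hom(k,J)$ has zero differential and is homotopy equivalent to
  $k \otimes P$, so only finitely many $J_i$ are nonzero. Therefore $J$
  is semi-injective and $\RHom(k,J) \simeq k \Lt M$. Moreover,
  $L \otimes J \cong \Hom(\Hom(L,R),J)$ holds, and with adjunction this
  explains the last isomorphism in the chain
  \begin{equation}
    \label{eq:chain}
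    \begin{aligned}
      \LL(N \Lt M) \simeq \Lambda(L \otimes P)
      &\cong \Hom(E,L \otimes E \otimes P)\\
      &\simeq \Hom(E,L \otimes J) \cong \Hom(L^\vee,J)\,.
    \end{aligned}
  \end{equation}
  The complex $L^\vee \simeq N^\vee$ belongs to $\Dart(R)$, is bounded
  above, and has the same amplitude as $N$. Apply
  Corollary~\ref{cor:main} to $L^\vee$ and $J$.
\end{proof}

\begin{rmk}
  If $M$ is derived complete, then $\LL$ can be omitted from
  Theorem~\ref{thm:tensor}. For $N$ unbounded below the argument is
  unchanged. Otherwise one has $M \simeq \Lambda P \simeq \Hom(E,J)$, so
  $N \Lt M \simeq \Hom(E,L \otimes J)$, which is the complex in
  \eqref{eq:chain}. For a perfect complex $M$ this applies to
  $\Rhat \otimes M$, and faithful flatness of $\Rhat$ gives Iversen's
  inequality.
\end{rmk}

\section{Amplitude of local cohomology}

\noindent
The two theorems in this section, \cite[Theorems 3.1 and 3.7]{CFH}, are
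the Matlis duals of those in the previous one.

\begin{thm}
  \label{thm:torsion}
  Let $N \in \Df(R)$ be bounded above, and let $M \in \Dm(R)$ be such
  that $k \Lt M$ is bounded above. One has
  \begin{equation*}
    \amp(k \Lt M) + \cmd N \ge \amp\RG(N \Lt M) \ge \cmd N\,.
  \end{equation*}
\end{thm}

\begin{proof}
  Adjunction and \eqref{eq:dual} yield
  \begin{equation*}
    (k \Lt M)^\vee \simeq \RHom(k,M^\vee) \qquad\text{and}\qquad
    (\RG(N \Lt M))^\vee \simeq \LL\RHom(N,M^\vee)\,.
  \end{equation*}
  Apply Theorem~\ref{thm:main} to $N$ and $M^\vee$.
\end{proof}

\begin{rmk}
  Under these isomorphisms \eqref{eq:key} reads
  \begin{equation*}
    \sup(k \Lt M) - \inf\RG(N \Lt M) \ge \dim N\,.
  \end{equation*}
  The first term is at most the flat dimension of $M$, and by
  Grothendieck vanishing $-\inf\RG(N \Lt M)$ is at most $\dim(N \Lt M)$.
  This recovers Foxby's Intersection Theorem.
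\end{rmk}

\begin{thm}
  \label{thm:torsion-Hom}
  Let $K \in \Df(R)$, and let $M \in \Dm(R)$ be such that $\RHom(k,M)$
  is bounded. One has
  \begin{equation*}
    \amp\RHom(k,M) + \amp K \ge \amp\RG\RHom(K,M) \ge \amp K\,.
  \end{equation*}
\end{thm}

\begin{proof}
  If $K$ is unbounded below, then all three terms are infinite by
  Lemma~\ref{lem:depth}; assume that it is bounded below. By \ref{GM}
  none of the terms change when $M$ is replaced by $\LL M$, which is
  bounded by Lemma~\ref{lem:socle} with $C=R$. So we may assume that
  only finitely many $M_i$ are nonzero. For a complex $L$ of finitely
  generated free modules one then has
  $\Hom(L,M)^\vee \cong L \otimes M^\vee$. Applied to resolutions of $k$
  and $K$, and combined with \eqref{eq:dual}, this gives
  \begin{equation*}
    \RHom(k,M)^\vee \simeq k \Lt M^\vee \qquad\text{and}\qquad
    (\RG\RHom(K,M))^\vee \simeq \LL(K \Lt M^\vee)\,.
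  \end{equation*}
  Apply Theorem~\ref{thm:tensor} to $K$ and $M^\vee$.
\end{proof}

\section{Complexes with artinian homology}

\noindent
The remaining inequalities, \cite[Theorems 4.1 and 4.4]{CFH}, have $M$ in
the first argument of $\RHom$. One isomorphism takes care of both.

\begin{thm}
  \label{thm:artinian}
  Let $K \in \Dart(R)$ and $M \in \Dm(R)$.
  \begin{enumerate}
  \item[(a)] If $K$ is bounded below and $k \Lt M$ is bounded above,
    then
    \begin{equation*}
      \amp(k \Lt M) + \amp\LL K \ge \amp\LL\RHom(M,K) \ge \amp\LL K\,.
    \end{equation*}
  \item[(b)] If $k \Lt M$ is bounded, then
    \begin{equation*}
      \amp(k \Lt M) + \amp K \ge \amp\RG\RHom(M,K) \ge \amp K\,.
    \end{equation*}
  \end{enumerate}
\end{thm}

\begin{proof}
  View $K$ as an $\Rhat$-complex, see \ref{GM}. By Matlis duality one
  has $K \simeq \Hom_{\Rhat}(N,E)$ for some $N \in \Df(\Rhat)$, and $N$
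  is bounded above if $K$ is bounded below. Further, $\amp N = \amp K$
  holds, and \eqref{eq:dual} and \eqref{eq:fg} give
  $\cmd_{\Rhat} N = \amp\LL K$. The action on $E$ makes $M^\vee$ an
  $\Rhat$-complex, and adjunction yields
  \begin{gather*}
    \RHom_{\Rhat}(N,M^\vee) \simeq \Hom_{\Rhat}(N \Lt_R M,E)
    \simeq \RHom_R(M,K)\,,\\
    \RHom_{\Rhat}(k,M^\vee) \simeq \Hom_k(k \Lt_R M,k)\,.
  \end{gather*}
  Thus (a) is Theorem~\ref{thm:main} and (b) is
  Theorem~\ref{thm:torsion-Hom}, applied over $\Rhat$ to $N$ and
  $M^\vee$.
\end{proof}

\end{document}
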